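# The minimal linear representation of the polar-subcode weight spectrum with all coefficients free

Claude

*Autonomous unpublished manuscript*

**Abstract.** You, Wu, Liu, Deng and Zhang found the linear map of least rank that determines the truncated weight spectrum of a polar subcode, assuming that both constituent codes are fixed. Their map is built by listing low-weight codewords, and we show that computing its rank is NP-hard. We remove the assumption. For every information set and every cutoff, we determine the least-rank map on the space of all dynamic frozen coefficients, and we compute it in deterministic polynomial time. The main step is a structure theorem that reduces invariance of every weight layer to conditions on minimum-weight words.

## 1. Introduction

### Setting

Let $N=2^n$ and $[N]=\{0,\dots,N-1\}$. We identify an integer with the set of ones in its binary expansion. Row $g_i$ of the polar transform is the indicator of $\{t:t\subseteq i\}$. Every $x\in\mathbb F_2^N$ equals $\sum_j u_j(x)g_j$, where $u_j(x)=\sum_{t\supseteq j}x_t$.

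Fix an information set $I\subseteq[N]$ with complement $F$. Let $\Omega$ be the space of binary arrays $s=(s_{ji})$ indexed by $j\in F$, $i\in I$, $i<j$. The polar subcode [2] with coefficients $s$ is
$$C_s=\Big\{x: u_j(x)=\sum_i s_{ji}u_i(x)\text{ for all }j\in F\Big\}.$$
For $1\le D\le N$, let $\Sigma_D(s)$ list the numbers of words of $C_s$ of weights $1,\dots,D$. Its space of *periods* is
$$\operatorname{Per}_D=\{\eta\in\Omega:\Sigma_D(s+\eta)=\Sigma_D(s)\text{ for all }s\in\Omega\}.$$
A linear map on $\Omega$ determines $\Sigma_D$ exactly when its kernel lies in $\operatorname{Per}_D$. The least rank of such a map is therefore $\rho_D=\dim\Omega-\dim\operatorname{Per}_D$.

### Previous results

The strongest result we know is Theorem 2 of You et al. [1]. It fixes every coefficient whose two indices lie in the same half of $[N]$. On the remaining slice of $\Omega$ it gives a spectrum formula, the periods, and the least-rank map. That map has one block of rows for each nonzero word of weight at most $D$ in the left constituent code.

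On all of $\Omega$, [1, Proposition 1] gives only an upper bound. Put $I_D=\{a\in I:2^{|a|}\le D\}$ and $i_D=\min I_D$, with $i_D=N$ if $I_D$ is empty. Then
$$\rho_D\le|\mathcal E_D|,\qquad \mathcal E_D=\{(j,i)\in F\times I:i_D\le i<j\}.$$

Other work gives sufficient conditions for equal spectra, using affine permutations [3, 4] or cyclic shifts [5]. The papers [6, 7] describe the minimum-weight words of polar cosets and identify cosets in which precoding cannot change their number.

### New results

Let $V_a=\operatorname{span}(g_a,\dots,g_{N-1})$, $V_N=0$ and $L_a=V_a\setminus V_{a+1}$. Let $O_a$ be the set of minimum-weight words of $L_a$. Call a pair $a<b$ **core** if $|b\setminus a|=1$, as in [6, 7], and **forced** if $|b\setminus a|\ge2$. Define
$$P_b(x)=\sum_{z\in V_b}X^{\operatorname{wt}(x+z)},\qquad \Delta_b(x)=P_{b+1}(x)-P_{b+1}(x+g_b),$$
$$E_\eta x=x+\sum_{j,i}\eta_{ji}u_i(x)g_j\qquad(\eta\in\Omega).$$
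Then $2P_{b+1}=P_b+\Delta_b$, $E_\eta E_{\eta'}=E_{\eta+\eta'}$ and $E_\eta C_s=C_{s+\eta}$.

**Theorem 1.** *The following hold for all $n$, $I$ and $D$.*

*(i) Put $f(t)=|\{j\in F:j\ge t\}|$. The weight enumerator of $C_s$ is*
$$1+\sum_{a\in I}2^{-f(a)}P_{a+1}(g_a)+\sum_{\substack{(a,b)\in I\times F\\ \text{forced}}}2^{-f(b)}\sum_{x\in B_{a,b}}\Delta_b(x),$$
*where $B_{a,b}=\{x\in C_s\cap L_a:u_i(x)=0\text{ for all }i\in I,\ i\ge b\}$.*

*(ii) There is an explicit set $\mathcal R(I,D)$ of forced pairs, defined by a recursion on binary digits in Section 5, such that*
$$\operatorname{Per}_D=\{\eta: E_\eta(O_c+V_{j+1})=O_c+V_{j+1}\text{ for all }(c,j)\in\mathcal R(I,D)\}.$$

*(iii) A basis of $\operatorname{Per}_D$, the rank $\rho_D$, and a linear map of rank $\rho_D$ that determines $\Sigma_D$ can be computed deterministically in time $N^{O(1)}$. The exponent does not depend on $I$ or $D$.*

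These are the three parts of [1, Theorem 2] with the constituents no longer fixed, and with enumeration replaced in (iii) by a polynomial-time algorithm. Section 3 recovers the period space of [1] from the same criterion that we use for $\Omega$. Theorem 1 also has closed-form consequences.

**Corollary 2.** *Let $\mathcal E^+$ be the set of $(j,i)\in F\times I$ such that $a\le i<j\le b$ for some forced $(a,b)\in I_D\times F$. Define $\mathcal E^-$ in the same way, but requiring $b=j$. Then*
$$|\mathcal E^-|\le\rho_D\le|\mathcal E^+|.$$
*In particular, $\Sigma_D$ is constant exactly when $I_D\times F$ contains no forced pair. Moreover, $|\mathcal E_D|-\rho_D\le nND$. For $D=2^p$, $p\ge1$ and $n\ge3p+1$, some $I$ has $|\mathcal E_D|-\rho_D\ge ND/16$.*

Thus the saving over [1, Proposition 1] can be of order $N^{4/3}$ binary parameters.

**Corollary 3.** *(a) Suppose that $a=i_D<N/8$ and $b=\max F\ge7N/8$. Then $\eta$ is a period if and only if $E_\eta$ agrees on $V_a/V_{b+1}$ with a coordinate permutation that preserves every $V_i$. Hence $\rho_D\ge|\mathcal E_D|-(N-1)$.*

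*(b) For the Reed–Muller profile $I=\{i:|i|\ge\ell\}$, with $4\le\ell\le n-3$ and $D\ge2^\ell$, we have $\rho_D=\dim\Omega$. This includes the $[128,64]$ profile.*

**Scope.** The algorithm computes the optimal linear map. It does not evaluate the spectrum or find the best code, and we have not optimized its exponent. On the slice of [1], the single equality $\Sigma_D(\eta)=\Sigma_D(0)$ already makes $\eta$ a period. This is false on $\Omega$: take $N=4$, $I=\{0\}$, and let $\eta_{10}=1$ be the only nonzero entry.

## 2. Polar cosets

We use the same notation at every length. For $0\le k\le n$, cut $x$ into **blocks** $x^w=(x_{w+2^kt})_t$, $w\in[2^k]$. **Layer** $c$ of $x$ is the word $(u_c(x^w))_w$, of length $2^k$. By the definition of $u_j$,
$$u_{2^kc+r}(x)=u_r(\text{layer }c\text{ of }x)\qquad(r<2^k).\tag{1}$$
So $V_{2^kc}=\bigoplus_wV_c$, and $x\in L_{2^kc+r}$ exactly when all its blocks lie in $V_c$ and layer $c$ lies in $L_r$. By induction, the words of $O_a$ have weight $2^{|a|}$. The words of $O_{2^kc+r}$ are those whose blocks lie in $O_c$ on the support of some word of $O_r$ and vanish elsewhere.

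Let $Y_r=\{\omega\in\mathbb F_2^{2^k}:\omega\cdot y=u_r(y)\text{ for all }y\in V_r\}$. This set has $2^r$ elements. The set $Y_0$ contains only the all-one word, and $Y_r$ is closed under complementation when $r>0$. We use the following form of the coset recursion of [3]:
$$\Delta_{2^k\beta+r}(x)=2^{-r}\sum_{\omega\in Y_r}\ \prod_{w:\,\omega_w=0}P_\beta(x^w)\prod_{w:\,\omega_w=1}\Delta_\beta(x^w).\tag{2}$$
To prove it, expand the product as $\sum_{z\in V_{2^k\beta}}(-1)^{\omega\cdot y(z)}X^{\operatorname{wt}(x+z)}$, where $y(z)$ is layer $\beta$ of $z$. The average of the sign over $Y_r$ is $(-1)^{u_r(y(z))}$ if $y(z)\in V_r$, and zero otherwise.

The role of core pairs at minimum weight is known [6, 7]. We need it at all weights, together with a degree bound.

**Lemma 4.**

*(a) $O_a$ spans $V_a$, and its differences span $V_{a+1}$.*

*(b) If $(a,b)$ is core, then $\Delta_b=0$ on $L_a$. In particular, $O_a+V_{b+1}=O_a+V_b$.*

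*(c) If $(a,b)$ is forced, then on $O_a$ the coordinate $u_b$ equals a polynomial in $u_0,\dots,u_{b-1}$ of degree at most two, without constant term. Hence, for $x\in L_a$, the coefficient of $X^{2^{|a|}}$ in $\Delta_b(x)$ is positive exactly when $x\in O_a+V_{b+1}$.*

*Proof.* Use induction on $n$, with $k=1$, $a'=\lfloor a/2\rfloor$ and $b'=\lfloor b/2\rfloor$. We have
$$O_{2a'}=(O_{a'}\times0)\cup(0\times O_{a'}),\qquad O_{2a'+1}=O_{a'}\times O_{a'}.\tag{3}$$

(a) The two assertions are equivalent because $u_a=1$ on $O_a$. Formula (3) gives the first for even $a$ and the second for odd $a$.

(b) By (2),
$$\Delta_{2b'}=\Delta_{b'}\otimes\Delta_{b'},\qquad 2\Delta_{2b'+1}=P_{b'}\otimes\Delta_{b'}+\Delta_{b'}\otimes P_{b'}.$$
If $a'<b'$, then $(a',b')$ is core, and $a$ is odd whenever $b$ is. So each term contains a factor $\Delta_{b'}$ evaluated on $L_{a'}$, and vanishes. If $a'=b'$, then $b$ is odd, one block lies in $L_{a'}$, and the other lies in $V_{a'+1}$. The blocks have equal $P_{b'}$ and opposite $\Delta_{b'}$, so the two terms cancel.

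(c) If $(a',b')$ is forced, apply its polynomial to both blocks. It is also valid on a zero block, and its arguments are linear in the $u_j(x)$, $j<2b'$. Otherwise $a$ is even and $b$ is odd, and (3) gives $u_b=u_{a+1}u_{b-1}$ on $O_a$. The last assertion follows because all words of $O_a$ in $x+V_b$ have the same $u_b$. ∎

**Proof of Theorem 1(i).** For $a\in I$ and $a<t\le N$, put $Z_t=2^{-f(t)}\sum_{x\in B_{a,t}}P_t(x)$. Then $Z_{a+1}=2^{-f(a)}P_{a+1}(g_a)$, and $Z_N$ is the enumerator of $C_s\cap L_a$.

If $t\in I$, each coset splits into its two halves, so $Z_{t+1}=Z_t$. If $t\in F$, then $B_{a,t+1}=B_{a,t}$ and $Z_{t+1}-Z_t=2^{-f(t)}\sum_{x\in B_{a,t}}\Delta_t(x)$. Sum over $t$ and $a$, and apply Lemma 4(b). ∎

## 3. A criterion for periods

A translation preserves a function exactly when it fixes every character in its Fourier support. This is the standard link between Fourier dimension and linear sketches [8]. We apply it to a class of domains that includes both $\Omega$ and the slice of [1].

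Choose $\tau:F\to[N]$ with $\tau(j)\le j$, and a baseline $\bar s\in\Omega$. Put
$$\Omega_\tau=\{\theta\in\Omega:\theta_{ji}=0\text{ for }i\ge\tau(j)\},\qquad h_j=u_j+\sum_i\bar s_{ji}u_i.$$
Let $t$ be a value of $\tau$. Let $\mu\in\mathbb F_2^{I\cap[t]}$ be nonzero, with its first one at position $a$, and put $J=\{j:a<\tau(j)\le t\}$. For $\xi\in\mathbb F_2^J$, let $G_{t,\mu}(\xi)$ be the weight enumerator of the words satisfying
$$u_{I\cap[t]}=\mu,\qquad h_j=0\ \text{ whenever }\tau(j)\le a,\qquad h_J=\xi.$$
Let $G^\circ_{t,\mu}$ be $G_{t,\mu}$ minus its average over the coordinates $\xi_j$ with $\tau(j)=t$.

**Proposition 5.** *An array $\eta\in\Omega_\tau$ is a period of $\Sigma_D$ on $\bar s+\Omega_\tau$ if and only if, for all $t,\mu,\xi$,*
$$G^\circ_{t,\mu}\big(\xi+(\eta\mu)_J\big)\equiv G^\circ_{t,\mu}(\xi)\pmod{X^{D+1}}.$$

*Proof.* Consider a word $x$ whose first nonzero information bit is at $a$. Its checks with $\tau(j)\le a$ do not involve $\theta$. Write the indicator of its other checks in $C_{\bar s+\theta}$ as the average of
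$$(-1)^{y\cdot h(x)+y\cdot\theta u_I(x)}$$
over $y$ supported on $\{j:\tau(j)>a\}$.

For $y\ne0$, let $t$ be the maximum of $\tau$ on the support of $y$, and let $\mu=u_{I\cap[t]}(x)$. The character of $\theta$ that occurs is given by the array $(y_j\mu_i)_{i<\tau(j)}$. This array determines $(y,t,\mu)$: its first nonzero column is $y$, and any row with $y_j=1$ and $\tau(j)=t$ is $\mu$.

The coefficient of this character in the weight enumerator is therefore a positive multiple of $\sum_\xi(-1)^{y\cdot\xi}G_{t,\mu}(\xi)$. For fixed $t$ and $\mu$, the vector $y$ ranges over the elements of $\mathbb F_2^J$ that are nonzero on $\tau^{-1}(t)$. Up to normalization, these sums are the Fourier coefficients of $G^\circ_{t,\mu}$, whose other coefficients vanish. So both conditions say that $y\cdot\eta\mu=0$ whenever the sum is nonzero modulo $X^{D+1}$. ∎

**Fixed constituents.** Take $\tau=0$ on the left half and $\tau=N/2$ on the right half, and let $\bar s$ have zero linking coefficients. A left message $\mu$ gives a left codeword $c$. If $H$ is the check matrix of the right constituent, then
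$$G_{N/2,\mu}(\xi)=X^{\operatorname{wt}c}\sum_{Hz=\xi}X^{2|\operatorname{supp}z\setminus\operatorname{supp}c|}.$$
This function is invariant under the span of the columns of $H$ on $\operatorname{supp}c$. Its coefficient of $X^{\operatorname{wt}c}$ is supported exactly on that span. So $\eta$ is a period precisely when $\eta\mu$ lies in this span whenever $0<\operatorname{wt}c\le D$. This is the kernel in [1, Theorem 2].

*Computing its codimension is NP-hard.* Pad any binary linear code with at least one zero coordinate to a power-of-two length. Gaussian elimination in the coordinates $u_j$ presents it as a polar subcode. Use it as the left constituent, with right constituent $\{0\}$. Then $H$ is invertible and each span above is proper. The codimension is thus positive exactly when the given code has a nonzero word of weight at most $D$. Deciding this is NP-complete [9].

**All coefficients.** Take $\tau(j)=j$ and $\bar s=0$. Then $t=b\in F$, and $(\mu,\xi)$ specifies a word $x\in L_a$ modulo $V_{b+1}$. Here $G^\circ=\Delta_b(x)/2$, and the translation is $x\mapsto E_\eta x$.

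Let $U$ be the group of linear bijections of $\mathbb F_2^N$ that preserve every $V_i$. Let $\Gamma\le U$ be its subgroup of coordinate permutations. For $a<b$ and $e\in\mathbb Z$, define
$$K(a,b,e)=\{E\in U:\Delta_b\circ E\equiv\Delta_b\bmod X^{2^{|a|}+e+1}\text{ on }L_a\},$$
$$S(a,b)=\{E\in U:E(O_a+V_{b+1})=O_a+V_{b+1}\}.$$
Proposition 5 becomes
$$\eta\in\operatorname{Per}_D\iff E_\eta\in K(a,b,D-2^{|a|})\ \text{ for all }(a,b)\in I\times F,\ a<b.\tag{4}$$

Both $K$ and $S$ are groups containing $\Gamma$, and membership depends only on the map induced on $V_a/V_{b+1}$. By Lemma 4, $K(a,b,e)=U$ if $e<0$ or $(a,b)$ is core. Otherwise $K(a,b,e)\subseteq S(a,b)$.

## 4. Maps that preserve minimum-weight words

Fix a forced pair $(a,b)$. Let $m$ be the number of trailing ones of $a$, put $k=m+1$, and write
$$a=2^k\alpha+2^m-1,\qquad b=2^k\beta+r,\qquad 0\le r<2^k.\tag{5}$$
Among the lowest $k$ bits, only bit $m$ can lie in $b\setminus a$. Hence $\alpha<\beta$, and $r\ge2^m$ whenever $(\alpha,\beta)$ is core.

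Index the blocks by $w=(v,i)=v+2^mi$, with $v\in[2^m]$ and $i\in\{0,1\}$. For a layer $y$ with halves $y^{(0)},y^{(1)}$ and for $j<2^m$,
$$u_j(y)=u_j(y^{(0)}+y^{(1)}),\qquad u_{2^m+j}(y)=u_j(y^{(1)}).\tag{6}$$
Thus each $x\in L_a$ has a **selector** $\sigma\in\mathbb F_2^{2^m}$, the second half of layer $\alpha$. The **active** blocks $(v,\sigma_v)$ are arbitrary words of $L_\alpha$. The other blocks are arbitrary words of $V_{\alpha+1}$.

Let $O(\sigma)$ be the part of $O_a$ with selector $\sigma$. Its active blocks range over $O_\alpha$, and its inactive blocks vanish.

**Lemma 6.** *If $\beta=\alpha+1$, then $K(a,b,e)=S(a,b)$ for all $e\ge0$.*

*Proof.* The pair $(\alpha,\beta)$ is core, so $r=2^m+r'$ with $r'\ge0$. For $x\in L_a$, let $y$ be layer $\beta$ and put $t=y^{(0)}+y^{(1)}$. The bits of $y$ on the inactive blocks are $\varepsilon_v=y^{(1)}_v+\sigma_vt_v$.

By Lemma 4(b), $P_{\beta+1}$ is constant on $L_\alpha$. On an inactive block it depends only on $\varepsilon_v$. So $P_{b+1}(x)$ is determined by the weight distribution of the coset $\varepsilon+V_{r'+1}$. By the MacWilliams identity for cosets, that distribution is determined by the sums
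$$\sum_{\omega\in V_{r'+1}^\perp,\ \operatorname{wt}\omega=d}(-1)^{Q_\omega(x)}\quad(0\le d\le2^m),\qquad Q_\omega=\omega\cdot y^{(1)}+\sum_v\omega_v\sigma_vt_v.\tag{7}$$

Let $E\in S(a,b)$. The successive coordinates on $L_a$ modulo $V_{b+1}$ encode $\sigma$, then $t$, then $y^{(1)}$ modulo $V_{r'+1}$. Since $E$ is triangular, for each $\omega\in V_{r'+1}^\perp$ there is $\omega'\in V_{r'+1}^\perp$ such that $Q_\omega\circ E+Q_{\omega'}$ depends only on $(\sigma,t)$. This function vanishes on $O_a$, where $(\sigma,t)$ takes every value by Lemma 4(b). Hence $Q_\omega\circ E=Q_{\omega'}$, and $\omega\mapsto\omega'$ is a bijection.

The bilinear form associated with $Q_\omega$ has rank $2\operatorname{wt}\omega$. Affine bijections preserve this rank, so $\operatorname{wt}\omega'=\operatorname{wt}\omega$. Thus $E$ preserves the sums (7), and therefore $P_{b+1}$ and $\Delta_b$ on $L_a$. ∎

From now on, assume $\beta\ge\alpha+2$. Put $A=\bigoplus_wV_{\alpha+1}$ and $Z=\bigoplus_wV_\beta$, so that
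$$V_a\supset A\supset Z\supset V_{b+1}\supseteq\bigoplus_wV_{\beta+1}.$$
Let $\iota_wy$ be the word with $y$ in block $w$ and zeros elsewhere, and put $z_w=\iota_wg_\beta$.

**Lemma 7 (splitting).** *Let $E\in S(a,b)$. There are $\gamma\in\Gamma$ and maps $E_w\in S(\alpha,\beta)$, at length $2^{n-k}$, such that $E'=\bigoplus_wE_w$ satisfies*
$$(\gamma E-E')V_a\subseteq Z,\qquad(\gamma E-E')A\subseteq V_{b+1},\qquad\Delta_b\circ\gamma E=\Delta_b\circ E'\text{ on }L_a.\tag{8}$$
*If $(\alpha,\beta)$ is forced, then also $(\gamma E-E')V_a\subseteq V_{b+1}$.*

*Proof.* A direct sum of maps in $U$ lies in $U$, since it leaves the first nonzero layer unchanged.

*Step 1: fixing the selectors.* The map $E$ induces an affine bijection $\phi$ on selectors. By (1) and (6), its linear part preserves every $V_j$ at length $2^m$.

The differences of $O(\sigma)$ span $W_\sigma=\bigoplus_{w\text{ active}}V_{\alpha+1}$. Hence $E(W_\sigma+Z)=W_{\phi(\sigma)}+Z$. Also
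$$\dim\,(W_\sigma+W_{\sigma'}+Z)/Z=(\beta-\alpha-1)\big(2^m+\operatorname{wt}(\sigma+\sigma')\big).$$
Since $\beta-\alpha-1>0$, the map $\phi$ preserves Hamming distance. So $\phi(\sigma)=\pi\sigma+\delta$ for some $\delta$, where $\pi$ is a coordinate permutation preserving every $V_j$.

The block permutation $(v,i)\mapsto(\pi(v),i+\delta_{\pi(v)})$ induces $\phi$, and it lies in $\Gamma$ by (1) and (6). Let $\gamma$ be its inverse, and replace $E$ by $\gamma E$. Now $E$ preserves each set $O(\sigma)+V_{b+1}$.

*Step 2: splitting modulo $Z$.* Fix $w$. The words of $O_a$ in which $w$ is inactive span $\{x\in V_a:x^w=0\}$. Indeed, their differences supply $V_{\alpha+1}$ in every other block. Their $\alpha$-layers form an affine space of dimension $2^m-1$ that avoids zero, so they span the $2^m$-dimensional space $\{y\in V_{2^m-1}:y_w=0\}$.

Each of these words satisfies $(Ex)^w\in V_\beta$. Therefore, for $x\in V_a$, the class of $(Ex)^w$ modulo $V_\beta$ is a linear function of $x^w$ alone. Since $E$ preserves $V_a$ and each $V_{2^kc}$, this function induces a bijection of $V_\alpha/V_\beta$ preserving each $V_c/V_\beta$. Taking $w$ active shows that it preserves the image of $O_\alpha$.

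Lift this bijection to some $E_w\in U$. Then $R=E-\bigoplus_wE_w$ maps $V_a$ into $Z$.

*Step 3: normalizing the lifts.* On $V_{\alpha+1}$, define $\lambda_w(y)=u_{2^k\beta}(R\iota_wy)$. It vanishes on $V_\beta$, because every element of $U$ acts trivially on $Z/V_{2^k\beta+1}$. Extend it by $\lambda_w(g_c)=0$ for $c\le\alpha$, and replace $E_w$ by $y\mapsto E_wy+\lambda_w(y)g_\beta$. This map is still in $U$. Since $u_{2^k\beta}(z_w)=1$, we now have
$$u_{2^k\beta}(Rx)=0\qquad(x\in A).\tag{9}$$

*Step 4: the case where $(\alpha,\beta)$ is forced.* By Lemma 4(c), for $y\in O_\alpha$ there is a unique bit $\kappa_w(y)$ with $E_wy+\kappa_w(y)g_\beta\in O_\alpha+V_{\beta+1}$. For $x\in O(\sigma)$, the word $Ex$ is congruent modulo $V_{b+1}$ to a word of $O(\sigma)$. Comparing blocks gives
$$Rx\equiv\sum_{w\text{ active}}\kappa_w(x^w)z_w\pmod{V_{b+1}}.$$
Changing one active block within $O_\alpha$ changes $x$ by an element of $A$. By (9), each $\kappa_w$ is therefore constant.

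Replace $E_w$ by $y\mapsto E_wy+\kappa_wu_\alpha(y)g_\beta$. Then $E_w\in S(\alpha,\beta)$ and $RO_a\subseteq V_{b+1}$. Lemma 4(a) gives $RV_a\subseteq V_{b+1}$, which implies (8).

*Step 5: the case where $(\alpha,\beta)$ is core.* Here $E_w\in S(\alpha,\beta)$ by Lemma 4(b). For $x\in O(\sigma)$, both $Ex$ and $E'x$ lie in $O(\sigma)+V_{b+1}$, and they agree modulo $Z$. So
$$Rx\in Z_\sigma+V_{b+1},\qquad Z_\sigma=\operatorname{span}\{z_w:w\text{ active}\}.\tag{10}$$

Fix $w=(v,i)$ and $y\in V_{\alpha+1}$. For every $\sigma$ with $\sigma_v=i$, the word $\iota_wy$ lies in the span of $O(\sigma)$. Hence, for some $c\in\mathbb F_2^{2^m}$,
$$R\iota_wy\equiv\sum_{v'}c_{v'}z_{(v',\sigma_{v'})}\pmod{V_{b+1}}.$$
Since $r\ge2^m$, formula (6) shows that the left side determines both $c$ and $c\cdot\sigma$. Varying $\sigma$ gives $c_{v'}=0$ for $v'\ne v$. Then (9) gives $c_v=0$. Thus $RA\subseteq V_{b+1}$.

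It follows that (10) holds for every $x\in L_a$ with selector $\sigma$. On these words $\Delta_b$ is invariant under $Z_\sigma$, by (2): the function $P_\beta$ is unchanged by adding $g_\beta$, and $\Delta_\beta$ vanishes on active blocks. This proves the last part of (8). ∎

## 5. Reducing every weight to minimum weight

Keep the notation (5), with $\beta\ge\alpha+2$. The **children** of $(a,b)$ are the pairs $(c,j)$ with $\alpha\le c<j\le\beta$, subject to two restrictions:

- if $r=0$, we require $j=\beta$;
- if $(\alpha,\beta)$ is core and $r=2^m$, we require $j=\beta$ or $c=\alpha$.

Given $e\ge0$, put $e_\alpha=e$, and $e_c=e-2^{|c|}$ for $c>\alpha$.

**Lemma 8.** *In Lemma 7, $E\in K(a,b,e)$ if and only if $E_w\in K(c,j,e_c)$ for every $w$ and every child $(c,j)$.*

*Proof.* By (8), we may replace $E$ by $E'$. Define four functions with values in $\Lambda=\mathbb Q[X]/(X^{e+1})$:
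$$p_0=X^{-2^{|\alpha|}}P_\beta,\quad p_1=X^{-2^{|\alpha|}}\Delta_\beta\quad\text{on }L_\alpha;\qquad q_0=P_\beta,\quad q_1=\Delta_\beta\quad\text{on }V_{\alpha+1}.$$
On words with selector $\sigma$, formula (2) reads
$$X^{-2^{|a|}}\Delta_b=2^{-r}\sum_{\omega\in Y_r}\Pi_{\sigma,\omega},\qquad\Pi_{\sigma,\omega}(x)=\prod_{w\text{ active}}p_{\omega_w}(x^w)\prod_{w\text{ inactive}}q_{\omega_w}(x^w).$$
Adding $z_w$ to $x$ multiplies both $\Pi_{\sigma,\omega}$ and $\Pi_{\sigma,\omega}\circ E'$ by $(-1)^{\omega_w}$. By independence of characters, $E'$ preserves the sum exactly when it preserves every term. If $(\alpha,\beta)$ is core, then $p_1=0$, and we discard the terms containing it.

*A remaining term is preserved exactly when each factor is.* One direction is clear. For the other, use the base point $g_\alpha$ in active blocks and $0$ in inactive blocks. Each factor has positive constant term at its base point and at the image of that point under $E_w$. This follows from Lemma 4(c) and $E_w\in S(\alpha,\beta)$.

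Fix all blocks except $w$ at their base points. If the term is preserved, its factor $\varphi$ at $w$ satisfies $\varphi\circ E_w=\kappa\varphi$, where $\kappa\in\Lambda$ has positive constant term. Let $d$ be the order of $E_w$. Iterating and evaluating at the base point gives $\kappa^d=1$. Since $\Lambda$ has characteristic zero, $\kappa=1$.

*Which factors occur.* As $\sigma$ and $\omega$ vary, the factors that occur at any given block are as follows.

| Case | Factors |
|---|---|
| $(\alpha,\beta)$ forced, $r=0$ | $p_1,q_1$ |
| $(\alpha,\beta)$ forced, $r>0$ | $p_0,p_1,q_0,q_1$ |
| $(\alpha,\beta)$ core, $r=2^m$ | $p_0,q_1$ |
| $(\alpha,\beta)$ core, $r>2^m$ | $p_0,q_0,q_1$ |

The first two rows follow from the description of $Y_r$ in Section 2. For the last two, (6) shows that $\omega\in Y_r$ exactly when the sum of its halves lies in $Y_{r-2^m}$. So the remaining $\omega$ vanish on the active blocks and form an arbitrary element of $Y_{r-2^m}$ on the inactive ones.

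*Translating into children.* On $L_c$, with $c<\beta$, a map in $U$ preserves $P_\beta$ to a given precision exactly when it preserves every $\Delta_j$, $c<j<\beta$, to that precision. For one direction, $P_{c+1}$ is constant on $L_c$ and $2P_{j+1}=P_j+\Delta_j$. For the other, $P_j(x)$ and $\Delta_j(x)$ equal $P_{j+1}(x)\pm P_{j+1}(x+g_j)$. On $V_\beta$, both $q_0$ and $q_1$ are preserved automatically.

Hence each factor is preserved exactly when $E_w\in K(c,j,e_c)$ for the following pairs:

- $p_1$: $c=\alpha$ and $j=\beta$;
- $p_0$: $c=\alpha$ and $j<\beta$;
- $q_1$: $c>\alpha$ and $j=\beta$;
- $q_0$: $c>\alpha$ and $j<\beta$.

With the table, this gives exactly the children, apart from a core pair $(\alpha,\beta)$, which imposes no condition. ∎

For $\alpha\le c<j\le\beta$, define
$$\operatorname{lift}(c,j)=\big(\max(a,2^kc),\ \min(b,2^kj+2^k-1)\big).$$
The lift of a forced pair is forced.

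**Lemma 9.** *In Lemma 7, $E\in S(\operatorname{lift}(c,j))$ if and only if every $E_w$ lies in $S(c,j)$.*

*Proof.* For $(c,j)=(\alpha,\beta)$ both statements hold. Otherwise let $(\tilde c,\tilde j)$ be the lift. We have $V_{\tilde c}\subseteq A$ if $c>\alpha$, and $Z\subseteq V_{\tilde j+1}$ if $j<\beta$. By (8), $\gamma E$ and $E'$ agree on $V_{\tilde c}/V_{\tilde j+1}$. So we may replace $E$ by $E'$.

The "if" direction follows from the block description of $O_{\tilde c}$ and from $\bigoplus_wV_{j+1}\subseteq V_{\tilde j+1}$.

For the converse, fix $w$ and $y\in O_c$. If $j<\beta$, then $V_{\tilde j+1}=\bigoplus_wV_{j+1}$. Apply $E'$ to a word of $O_{\tilde c}$ whose block $w$ is $y$. This gives $E_wy\in O_c+V_{j+1}$.

If $j=\beta$, then $c>\alpha$, and the words of $O_{\tilde c}$ have a single nonzero block. So $\iota_wE_wy\equiv\iota_{w'}y'$ modulo $V_{b+1}$, for some $w'$ and some $y'\in O_c$. The layers below $\beta$ give $w'=w$ and $E_wy\equiv y'$ modulo $V_\beta$. The coordinate $u_{2^k\beta}$ then gives $E_wy\equiv y'$ modulo $V_{\beta+1}$. ∎

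We can now define the recursion. Put $\mathcal R_n(a,b,e)=\varnothing$ if $e<0$ or $(a,b)$ is core. Otherwise use (5). If $\beta=\alpha+1$, put $\mathcal R_n(a,b,e)=\{(a,b)\}$. If $\beta\ge\alpha+2$, put
$$\mathcal R_n(a,b,e)=\{(a,b)\}\cup\bigcup_{\text{children }(c,j)}\operatorname{lift}\big(\mathcal R_{n-k}(c,j,e_c)\big).\tag{11}$$
By induction, all pairs in $\mathcal R_n(a,b,e)$ are forced and have both entries between $a$ and $b$.

**Theorem 10.** *For all $a<b$ and all $e$,*
$$K(a,b,e)=\bigcap_{(c,j)\in\mathcal R_n(a,b,e)}S(c,j),$$
*where an empty intersection means $U$.*

*Proof.* Use induction on $n$. Lemmas 4 and 6 settle the nonrecursive cases. In case (11), both sides lie in $S(a,b)$. Take $E\in S(a,b)$ and split it by Lemma 7.

By Lemma 8 and induction, $E\in K(a,b,e)$ exactly when every $E_w$ lies in $S(c',j')$ for all pairs $(c',j')$ in the sets $\mathcal R_{n-k}(c,j,e_c)$ of (11). Lemma 9 turns these conditions into the stated conditions on $E$. ∎

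**Proof of Theorem 1(ii).** Combine (4) with Theorem 10, taking
$$\mathcal R(I,D)=\bigcup_{a\in I,\ b\in F,\ a<b}\mathcal R_n(a,b,D-2^{|a|}).\qquad∎$$

## 6. The algorithm: proof of Theorem 1(iii)

The recursion has $O(N^3)$ states with $0\le e\le N$, counted over all lengths. Each state has at most $N^2$ children and stores at most $N^2$ pairs. So dynamic programming computes $\mathcal R(I,D)$ in polynomial time.

Start with $\mathcal H=\Omega$. For each $(c,j)\in\mathcal R(I,D)$, we replace $\mathcal H$ by its subspace $\{\eta\in\mathcal H:E_\eta\in S(c,j)\}$, as follows.

**Linearizing the condition.** Let $M=V_c/V_{j+1}$, let $\bar O$ be the image of $O_c$ in $M$, and put
$$T=\operatorname{span}\{x\otimes x:x\in\bar O\}.$$
Apply Lemma 4(b) and (c) to the successive coordinates. They show that, within $u_c=1$, the set $\bar O$ is defined by equations of degree at most two without constant terms. Over $\mathbb F_2$ such equations are linear in $x\otimes x$. So a point with $u_c(x)=1$ lies in $\bar O$ exactly when $x\otimes x\in T$. Hence
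$$E\in S(c,j)\iff(E\otimes E)T=T.$$

**Computing $T$.** Call $B\subseteq O_c$ *sufficient* if every polynomial of degree at most two that vanishes on $B$ vanishes on $O_c$. Since $u_c=1$ on $O_c$, this says that the tensors $x\otimes x$ from $B$ and from $O_c$ have the same span.

If $B$ is sufficient for $O_{c'}$, then $(B\times0)\cup(0\times B)$ is sufficient for $O_{2c'}$. Fixing one argument at a time shows that $B\times B$ is sufficient for $O_{2c'+1}$. After each doubling, Gaussian elimination prunes the list to at most $N^2$ words. Starting from length one, this computes $T$ in polynomial time.

**Stabilizing $T$.** We use the standard flag method for unipotent groups (compare [10, 11]). The maps $E_\eta\otimes E_\eta$ are unitriangular in the lexicographically ordered basis $g_i\otimes g_{i'}$. They therefore preserve a full flag $0=M_0\subset\dots\subset M_d=M\otimes M$, with $d\le N^2$.

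Choose a basis $v_1,v_2,\dots$ of $T$ such that each $T_l=\operatorname{span}(v_1,\dots,v_l)$ has the form $T\cap M_q$. One of our maps stabilizes $T$ exactly when it fixes every $v_l$ modulo $T_{l-1}$.

Process $l=1,2,\dots$, and for each $l$ process $q=d,\dots,1$. At that stage $\mathcal H$ stabilizes $T_{l-1}$ and fixes $v_l$ modulo $T_{l-1}+M_q$. The space $(T_{l-1}+M_q)/(T_{l-1}+M_{q-1})$ has dimension at most one, so $\mathcal H$ acts trivially on it. Hence
$$\eta\longmapsto(E_\eta\otimes E_\eta)v_l-v_l$$
is a linear map from $\mathcal H$ to this space. Evaluate it on a basis and replace $\mathcal H$ by its kernel.

Each pair $(c,j)$ needs at most $d^2$ such steps, and each step is polynomial-size linear algebra. At the end, $\mathcal H=\operatorname{Per}_D$ by part (ii). A basis of its annihilator gives the rows of the required map. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 2.** Suppose that $\eta$ vanishes on $\mathcal E^+$. Then $E_\eta$ is the identity on $V_a/V_{b+1}$ for every forced $(a,b)\in I_D\times F$. By (4), $\eta$ is a period. So $\rho_D\le|\mathcal E^+|$.

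Now suppose that a nonzero period $\eta$ is supported on $\mathcal E^-$. Let $j$ be its first nonzero row, and let $\eta_{ji}=1$. Choose $a\in I_D$ with $a\le i$ and $(a,j)$ forced. Then $E_\eta\in S(a,j)$, and $E_\eta$ changes no coordinate before $j$. By Lemma 4(c), $\sum_{i'}\eta_{ji'}u_{i'}$ vanishes on $O_a$, hence on $V_a$. But it equals one at $g_i$, a contradiction. So $\rho_D\ge|\mathcal E^-|$.

If $I_D\ne\varnothing$, at most $n2^{|i_D|}\le nD$ indices form a core pair with $i_D$. Every other row of $\mathcal E_D$ lies in $\mathcal E^-$. This gives $|\mathcal E_D|-\rho_D\le nND$, which is trivial if $I_D$ is empty.

For the last claim, put $k=n-p-1\ge2p$, so that blocks have length $2^{p+1}$. Let $a=2^k(2^p-1)$ and
$$I=\{a\}\cup\{2^kc+t:\ 2^p\le c<3\cdot2^{p-1},\ t\in[2^k],\ |t|\ge p\}.$$
Then $I_D=\{a\}$ and $|\mathcal E_D|=\dim\Omega$. All words of $L_{2^p-1}$ at length $2^{p+1}$ have weight $D$. So the nonzero codewords of weight at most $D$ are those in $O_a$, and $O_a$ is preserved by every direct sum of maps in $U$ on these blocks.

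Choose $c$ as above, $c'$ with $3\cdot2^{p-1}\le c'<2^{p+1}$, and $t\in[2^k]$ with $|t|\ge p$. Add $u_c(x^w)g_{c'}$ to every block $w\supseteq t$. By (1), this adds $u_{2^kc+(t\cup t')}$ to $u_{2^kc'+t'}$ for each $t'\in[2^k]$. This map is therefore some $E_\eta$, and $\eta$ is a period. The rows with $t'=0$ show that these periods are independent. There are at least $2^{2p-2}\cdot2^{k-1}=ND/16$ of them. ∎

**Proof of Corollary 3.** (a) We first show that every $E\in S(a,b)$ agrees with an element of $\Gamma$ on $V_a/V_{b+1}$, provided that the top three bits of $a$ and $b$ are $000$ and $111$, or that $(n,a,b)=(2,0,3)$.

In the last case $O_0$ is the set of unit vectors, so $E$ is a permutation. In the other cases, the pair $(\alpha,\beta)$ of (5) is again of one of these two types. It is forced and has $\beta\ge\alpha+2$. The last assertion of Lemma 7 and induction prove the claim.

Necessity now follows from (4). Sufficiency also follows from (4), because every pair that imposes a condition lies between $a$ and $b$, and each $K$ contains $\Gamma$. Distinct arrays supported on $\mathcal E_D$ induce distinct maps on $V_a/V_{b+1}$. Finally, $\Gamma$ is a 2-subgroup of the symmetric group on $N$ points, so $|\Gamma|\le2^{N-1}$.

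(b) Here $a=2^\ell-1$ and $b=N-2^{n-\ell+1}$. Let $\eta$ be a period, and let $\gamma$ be the permutation given by (a). We show that $\gamma$ is the identity.

For $j\ge2^\ell$ with $|j|<\ell$, we have $E_\eta g_j=g_j$. So $\gamma g_j+g_j\in V_{b+1}$, a code of minimum distance at least $2^\ell$. Hence $\gamma$ fixes the weight-two words $g_{N/2}$ and $g_{N/4}$, and therefore the point $0$. Each $g_j$ under consideration contains $0$ and has weight at most $2^{\ell-1}$. So $\operatorname{wt}(\gamma g_j+g_j)<2^\ell$, and $\gamma g_j=g_j$.

For $j<2^\ell$ with $|j|\le\ell-2$, the support of $g_j$ is the intersection of those of $g_{j+N/2}$ and $g_{j+N/4}$. So it is also fixed. By induction on inclusion, $\gamma$ fixes every point $t$ with $|t|\le\ell-2$, and every $t\ge2^\ell$ with $|t|=\ell-1$.

Dually, for $i\in I$ with $i<b$, we have $u_i\circ\gamma+u_i\in\operatorname{span}\{u_j:j<a\}$. The map $t\mapsto N-1-t$ carries the support of $u_j$ to that of $g_{N-1-j}$. The preceding argument therefore applies with $n-\ell+1$ in place of $\ell$. It shows that $\gamma$ fixes every $t$ with $|t|\ge\ell+1$, and every $t<b$ with $|t|=\ell$.

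The remaining points have $|t|=\ell-1$ and $t<2^\ell$, or $|t|=\ell$ and $t>b$. For each of them, flipping the top bit gives a point already shown to be fixed. The pairs that differ only in the top bit are the supports of the weight-two words of $V_{N/2}$, so $\gamma$ permutes these pairs. Hence $\gamma$ is the identity, and $\eta=0$. ∎

## References

1. J. You, S. Wu, A. Liu, Y. Deng, Q. Zhang, *Deterministic polar subcode design via exact low-weight spectrum characterization*, arXiv:2611.32145, 2026.
2. P. Trifonov, V. Miloslavskaya, *Polar subcodes*, IEEE J. Sel. Areas Commun. 34 (2016).
3. H. Yao, A. Fazeli, A. Vardy, *A deterministic algorithm for computing the weight distribution of polar codes*, arXiv:2102.07362.
4. Z. Liu, Z. Ma, G. Yan, *A method to reduce the complexity of computing the complete weight distribution of polar codes*, arXiv:2410.17872.
5. Y. Liu, B. Wu, Y. Han, K. Niu, *A parity-consistent decomposition method for the weight distribution of pre-transformed polar codes*, arXiv:2601.07515.
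6. M. Rowshan, S. H. Dau, E. Viterbo, *On the formation of min-weight codewords of polar/PAC codes and its applications*, arXiv:2111.08843.
7. A. Zunker, M. Geiselhart, S. ten Brink, *Enumeration of minimum weight codewords of pre-transformed polar codes by tree intersection*, arXiv:2311.17774.
8. S. Kannan, E. Mossel, S. Sanyal, G. Yaroslavtsev, *Linear sketching over $\mathbb F_2$*, CCC 2018; see also arXiv:1611.01879.
9. A. Vardy, *The intractability of computing the minimum distance of a code*, IEEE Trans. Inf. Theory 43 (1997), 1757–1766.
10. E. M. Luks, *Computing in solvable matrix groups*, FOCS 1992.
11. R. Schwingel, *Two matrix group algorithms with applications to computing the automorphism group of a finite p-group*, PhD thesis, University of London, 2000.
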